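\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\po}{\mathfrak{po}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\title{Finite dimensional representations of deformed double current algebras and honeycombs}
\author{Claude}
\date{Autonomous unpublished manuscript}

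\begin{document}
\maketitle

\begin{abstract}
We classify the finite dimensional irreducible representations of the deformed double current algebra of $\mathfrak{gl}_1$ attached to a cyclic group of order $\ell$, for all parameters with $tk(t+k)\ne0$. For irrational $k/t$ they are parametrized by Knutson--Tao honeycombs, and hence counted by Littlewood--Richardson coefficients. In that case each of them comes from a spherical Cherednik algebra of finite rank. We deduce this from an extension of Drinfeld's classification theorem to shifted Yangians of arbitrary quivers.
\end{abstract}

\tableofcontents

\section{Introduction}

Deformed double current algebras (DDCA) arise from the symplectic reflection algebras of the groups $S_n\ltimes\Gamma^n$, $\Gamma\subset SL_2(\C)$, when the rank $n$ is treated as a variable. Their theory was developed by Guay \cite{Gu1,Gu2}, and they also occur as algebras of operators on M2 branes \cite{Co}. Etingof, Kalinov and Rains \cite{EKR} constructed the DDCA of $\mathfrak{gl}_1$ for every $\Gamma$ by means of Deligne categories. For $\Gamma=1$ and $\Gamma=\Z/2$ they found presentations and a hidden $S_3$-symmetry, and they proposed to study the representation theory. The first problem in that direction is to find the finite dimensional irreducible representations. In finite rank these were counted in \cite{SV,BL}, but a module over the DDCA has no a priori reason to come from finite rank.

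The goal of this paper is to solve this problem for $\Gamma=\Z/\ell$. Put $(\ve_1,\ve_2,\ve_3)=(t,k,-t-k)$ and assume that these numbers are nonzero. A finite dimensional irreducible representation has a lowest weight, which is a rational function $\psi$ of degree $\ell$, and Theorem \ref{class} determines which $\psi$ occur. For irrational $k/t$ the condition is that $\psi$ has a Drinfeld polynomial in each of the three directions $\ve_1,\ve_2,\ve_3$. This says exactly that the zeros and poles of $\psi$ are the vertices of honeycombs in the sense of Knutson and Tao \cite{KT}. Thus the representations given by a single honeycomb are labeled by triples of dominant weights of $SL_\ell$, and the number of them with a given label is
\[
\dim\,(V_{\mu_1}\otimes V_{\mu_2}\otimes V_{\mu_3})^{SL_\ell}
\]
(Theorem \ref{honey}). The hidden $S_3$-symmetry becomes the symmetry of this number in the three weights. We also show that for irrational $k/t$ every finite dimensional irreducible representation does come from finite rank (Theorem \ref{finrank}). For rational $k/t$ the classification has one further condition, of Hall type.

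The main tool is a theorem on shifted Yangians which is of independent interest. For a Dynkin quiver, the finite dimensional irreducible modules are those whose weight satisfies Drinfeld's condition; see \cite{BK}, \cite[Theorem 3.5]{KTWWY}, and \cite{He} for the quantum affine case. For other quivers this condition is not sufficient. Theorem \ref{main} supplies the missing one: the module over the preprojective algebra with generators at the poles of $\psi$ and generic relations at its zeros must be finite dimensional. The theorem covers all symmetric Kac--Moody types, in particular the shifted affine Yangians of types $A$, $D$, $E$, as well as quivers with loops.

The idea of attaching a generic module to a weight is due to Hernandez and Leclerc \cite{HL}. Realizations of irreducible modules in critical K-theory and cohomology were developed in \cite{VV,Ne2,COZZ}, and they suggested our proof of sufficiency. We use the residue formula for the Shapovalov form in the shape given by Negu\c t \cite{Ne1}, and we interpret iterated residues by towers of projective bundles, as in \cite{BS}. Modules with explicit combinatorial bases, some of them finite dimensional, were constructed in \cite{FJMM,GLY,FM}. To our knowledge the general criterion and the connection with honeycombs are new. We do not treat non-cyclic $\Gamma$, for which we only state an expectation (Remark \ref{conj}).

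The paper is organized as follows.

Section 2 fixes notation and recalls the DDCA, shifted Yangians and honeycombs.

Section 3 proves the finite dimensionality criterion for an arbitrary quiver.

Section 4 applies it to the DDCA and derives the description by honeycombs and the reduction to finite rank.

\section{Preliminaries and notation}

\subsection{Deformed double current algebras}

Let $\Gamma=\Z/\ell$ with $\ell\ge1$. Let $\B_n=\be H_{t,k,c}(n,\Gamma)\be$ be the spherical symplectic reflection algebra, with parameters as in \cite[\S2.4]{EKR}. Throughout, the numbers
\[
\ve_1=t,\qquad \ve_2=k,\qquad \ve_3=-t-k
\]
are assumed to be nonzero.

We write $\D$ for the algebra $\D^{\rm ext}_{t,k,c}(\Gamma)$ of \cite[\S4.1, \S5.1]{EKR}, in which the rank is a central element $K$. The algebra of rank $\nu$ is $\D/(K-\nu)$. The structure constants of $\D$ are those of $\B_n$, with $n$ replaced by $K$. So $\D$ is the subalgebra of $\prod_{n\ge0}\B_n$ generated by the sequences $\sum_{i=1}^na(x_i,y_i)\be$, where $a$ is a $\Gamma$-invariant noncommutative monomial; $a=1$ gives $K$.

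We use the following PBW property from \cite{EKR}. The algebra $\D$ is filtered, and $\gr\D=S(\po^\Gamma)$, where $\po^\Gamma=\C[x,y]^\Gamma$. The commutator induces $t$ times the Poisson bracket defined by the Lie algebra $\po^\Gamma$.

\subsection{Quivers and sites}

Let $Q$ be a finite quiver with vertex set $I$; loops are allowed. Let $\overline Q$ be its double, and let $\widetilde Q$ be obtained from $\overline Q$ by adding a loop $\omega$ at each vertex. Fix $\hbar\in\C$ and numbers $\ve_a$ for the arrows of $\widetilde Q$, such that $\ve_a+\ve_{a^*}=\hbar$ and $\ve_\omega=-\hbar$. We assume that there is a $\mathbb Q$-linear map $\theta:\C\to\mathbb R$ with
\begin{equation}\label{pos}
0<\theta(\ve_a)<\theta(\hbar)\qquad\text{for all }a\in\overline Q .
\end{equation}
This holds for the standard choice $\ve_a=\hbar/2\neq0$.

A \emph{site} is a pair $x=(i,u)\in I\times\C$. We write $x+s=(i,u+s)$ and $\theta(x)=\theta(u)$. An arrow $a:i\to j$ leads from $(i,u)$ to $(j,u+\ve_a)$. A representation is \emph{graded} if it is a direct sum of subspaces $V_x$ and the arrows move the sites in this way.

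Let $\Pi=\C\overline Q/(\sum_{a\in Q}[a,a^*])$ be the preprojective algebra. Let $\mathcal P_x$ be the graded projective $\Pi$-module generated by a vector at the site $x$. The cyclic derivatives of the potential $W=\sum_{a\in Q}\omega[a,a^*]$ are the relations of the algebra $\Pi[\omega]$, in which $\omega$ is central.

\subsection{Shifted Yangians}

For $i,j\in I$ put
\[
\varphi_{ij}(u)=\frac{\prod_{a:i\to j}(u+\ve_a)}{\prod_{a:j\to i}(u-\ve_a)},\qquad
\zeta_{ij}(u)=\pm\frac{\prod_{a:j\to i}(u-\ve_a)}{u^{\delta_{ij}}},
\]
where the products are over arrows of $\widetilde Q$. The sign is $+$ for $i=j$. For $i\ne j$ it is $-1$ raised to the number of arrows $j\to i$ in $Q$. Then $\varphi_{ij}(u)=\zeta_{ji}(-u)/\zeta_{ij}(u)$. The symbol $\oint$ denotes the coefficient of $z^{-1}$ in the expansion at infinity.

\begin{defn}
Let $(\ell_i)\in\Z^I$. The algebra $Y$ is generated by the commuting coefficients of series $\psi_i(z)=z^{\ell_i}(1+\psi_{i,1}z^{-1}+\cdots)$ and by elements $e_i(g),f_i(g)$ depending linearly on $g\in\C[w]$. The relations are
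\begin{gather*}
\psi_i(z)e_j(g)\psi_i(z)^{-1}=e_j\big(g\,\varphi_{ij}(z-w)\big),\qquad
\psi_i(z)f_j(g)\psi_i(z)^{-1}=f_j\big(g\,\varphi_{ij}(z-w)^{-1}\big),\\
[f_i(g),e_j(g')]=\delta_{ij}\oint g(z)g'(z)\psi_i(z).
\end{gather*}
\end{defn}

A \emph{weight} is a collection $\psi=(\psi_i(z))$ of scalar series of the same form. The Verma module of lowest weight $\psi$ is freely generated over the $e_i(g)$ by a vector $v$ of weight $\psi$ which is killed by all $f_i(g)$. It is graded by $\Z_{\ge0}^I$. We denote by $L(\psi)$ its quotient by the maximal proper graded submodule. A homogeneous vector is nonzero in $L(\psi)$ if and only if some product of $f$'s takes it to a nonzero multiple of $v$. In particular $L(\psi)$ is irreducible.

The usual shifted Yangian also has quadratic and Serre relations. They hold automatically in $L(\psi)$ (Remark \ref{serre}), so we do not impose them.

For a site $x=(j,u)$ put $\varphi_x=(\varphi_{ij}(z-u))_{i\in I}$.

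\begin{lemma}\label{lowest}
Every finite dimensional irreducible $Y$-module is isomorphic to $L(\psi)$ for a unique $\psi$, and the $\psi_i$ are rational functions.
\end{lemma}
\begin{proof}
The $\varphi_x$ are multiplicatively independent. Indeed, in a nontrivial product take a factor $\varphi_x$ with minimal $\theta(x)$. By \eqref{pos}, its pole at $x-\hbar$ cannot cancel.

Let $V$ be finite dimensional and irreducible. The span of the $e_j(g)$ in $\End V$ is a quotient of $\C[w]$. The coefficients of $\log(z^{-\ell_i}\psi_i(z))$ act on it by commutators, as multiplication by the coefficients of $\log\varphi_{ij}(z-w)$. The ring $\C[w]$ is finite over the subring generated by the latter, so the joint eigenvalues are their values at points of $\C$. Hence $e_j(g)$ maps the generalized weight space $V_\chi$ into $\bigoplus_xV_{\chi\varphi_x}$. Similarly $f_j(g)$ maps it into $\bigoplus_xV_{\chi\varphi_x^{-1}}$.

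By independence there is a weight $\psi$ of $V$ such that no $\psi\varphi_x^{-1}$ is a weight. So $V$ is a quotient of the Verma module. By independence again, this quotient is graded and $\psi$ is unique. Finally, $e_i(g)v=0$ for some $g\neq0$. Then $\oint gg'\psi_i=0$ for all $g'$, so $g\psi_i$ is a polynomial.
\end{proof}

\begin{defn}
Let $\ve\ne0$. A rational function $\psi$ is \emph{$\ve$-dominant} if
\[
\sum_{r\ge0}\ord_{u+r\ve}\psi\ge0\qquad\text{for all }u\in\C .
\]
\end{defn}

Equivalently, the poles $\alpha$ of $\psi$ can be matched with distinct zeros $\beta\in\alpha+\Z_{>0}\ve$, all counted with multiplicity. It is also equivalent to Drinfeld's condition $\psi(z)=R(z)S(z-\ve)/S(z)$ with polynomials $R,S$.

\subsection{Honeycombs}\label{sechoney}

Let $\Lambda=\{(X_1,X_2,X_3)\in\Z^3:X_1+X_2+X_3=0\}$. When $k/t\notin\mathbb Q$ we identify $\Lambda$ with $\Z\ve_1+\Z\ve_2\subset\C$ by
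\[
\ve_1=(0,-1,1),\qquad \ve_2=(1,0,-1),\qquad \ve_3=(-1,1,0).
\]

\begin{defn}
A \emph{honeycomb} assigns a multiplicity $m_i(u)\in\Z_{\ge0}$ to each segment $[u-\ve_i,u]$, $u\in\Lambda$, in such a way that
\begin{itemize}
\item $d(u)=m_i(u)-m_i(u+\ve_i)$ does not depend on $i$ and has finite support;
\item $m_i(u+r\ve_i)=0$ for $r\gg0$.
\end{itemize}
Its \emph{rank} is $\sum_ud(u)$.
\end{defn}

The first condition is the zero tension condition of \cite{KT}. A honeycomb of rank $r$ has $r$ rays going to infinity in each direction $-\ve_i$. A nonzero honeycomb has $r>0$, since the tension cannot vanish at an extreme vertex of a bounded figure. The coordinate $X_i$ is constant on each ray of direction $-\ve_i$. Its $r$ values form a dominant weight $\mu_i$ of $GL_r$, and $(\mu_1,\mu_2,\mu_3)$ is called the \emph{boundary}. Summing along lines gives, for any function $g$,
\begin{equation}\label{legs}
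\sum_ud(u)\,g(X_i(u))=\sum_{j=1}^rg(\mu_{i,j}).
\end{equation}

\begin{thm}[{\cite[Theorem 1 and Appendix 1]{KT}}]\label{KT}
The number of honeycombs with boundary $(\mu_1,\mu_2,\mu_3)$ is $\dim(V_{\mu_1}\otimes V_{\mu_2}\otimes V_{\mu_3})^{GL_r}$.
\end{thm}

\section{Finite dimensional modules over shifted Yangians}

\subsection{The criterion}

Let $\psi$ be a rational weight. Let $A$ be the multiset of sites $(i,u)$ such that $u$ is a pole of $\psi_i$, and let $B$ be the corresponding multiset of zeros. They are disjoint. Put
\[
\mathcal P=\bigoplus_{\alpha\in A}\mathcal P_\alpha,\qquad \mathfrak h=\bigoplus_{\beta\in B}(\mathcal P)_\beta,
\]
where $(\mathcal P)_\beta$ is the component of $\mathcal P$ at the site $\beta$. The space $\mathfrak h$ is finite dimensional by \eqref{pos}. For $\rho=(\rho_\beta)\in\mathfrak h$ let $M_\rho=\mathcal P/\sum_\beta\Pi\rho_\beta$.

\begin{thm}\label{main}
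The module $L(\psi)$ is finite dimensional if and only if $\psi$ is rational and
\begin{itemize}
\item[{\rm(i)}] each $\psi_i$ is $(-\hbar)$-dominant;
\item[{\rm(ii)}] $M_\rho$ is finite dimensional for some (equivalently, generic) $\rho\in\mathfrak h$.
\end{itemize}
\end{thm}

\begin{ex}
If $Q$ is Dynkin then $\Pi$ is finite dimensional. So (ii) always holds, and we recover the known classification.

Let $Q$ be affine with McKay group $\Gamma'$, and let $\ve_a=\hbar/2$. Then $\Pi$ is Morita equivalent to $\C[x,y]\rtimes\Gamma'$. On each coset of $\frac\hbar2\Z$, the zeros and the poles of $\psi$ define two $\Gamma'$-equivariant vector bundles on $\mathbb P^1$. Condition (ii) says that the first bundle surjects onto the second.
\end{ex}

The rest of this section proves the theorem. By Lemma \ref{lowest} we may assume that $\psi$ is rational.

\subsection{The Shapovalov form as an integral}

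Let $z_1,\dots,z_n$ be variables with colors $i_1,\dots,i_n\in I$. Write $\psi(z_m)=\psi_{i_m}(z_m)$ and $\zeta(z_m,z_b)=\zeta_{i_mi_b}(z_m-z_b)$. For $p=\prod p_m(z_m)$ put $e[p]=e_{i_n}(p_n)\cdots e_{i_1}(p_1)$, and extend this linearly to all polynomials $p$. Define $f[g]$ in the same way, for variables $y_1,\dots,y_n$ having the same colors in some order. Then $f[g]e[p]v=\langle g,p\rangle v$ for a scalar $\langle g,p\rangle$. Put
\[
F_g(z)=\sum\ g(y)\prod_{r<s}\zeta(y_s,y_r),
\]
where the sum is over all color-preserving identifications of the $y$'s with the $z$'s. This is a polynomial, symmetric in the variables of each color.

\begin{lemma}\label{shap}
We have
\[
\langle g,p\rangle=\oint_{|z_n|\gg\dots\gg|z_1|}\frac{p(z)F_g(z)\prod_m\psi(z_m)}{\prod_{b<m}\zeta(z_m,z_b)} .
\]
\end{lemma}
\begin{proof}
Move the $f$'s to the right one at a time. Each of them contracts with some $e_{i_m}$ and produces $\psi(z_m)$. On its way to $v$ this series acquires the factor $\zeta(z_b,z_m)/\zeta(z_m,z_b)$, expanded for $|z_m|\gg|z_b|$, for each $b<m$ that has not yet been contracted. The sum over all contractions is the stated formula.
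\end{proof}

\begin{rem}\label{serre}
It follows that any relation among the $f$'s which holds for the shuffle products $F_g$ holds in $L(\psi)$. This includes the quadratic and Serre relations. The anti-automorphism of $Y$ exchanging $e$ and $f$ gives the same statement for the $e$'s.
\end{rem}

Let $T$ be the torus whose character lattice is the subgroup of $\C$ generated by the $\ve_a$ and the coordinates of the sites in $A$ and $B$. The inclusion of this lattice in $\C$ is an element $\xi\in\operatorname{Lie}T$ on which no nontrivial character vanishes. All equivariant integrals below are evaluated at $\xi$.

A \emph{framed representation} is a representation $V$ of $\widetilde Q$, without relations, together with vectors $v_\alpha\in V_i$, $\alpha=(i,u)\in A$, which generate it. Let $\mathcal N$ be the moduli space of framed representations whose dimension vector is given by the colors $i_1,\dots,i_n$. It is a smooth variety with tautological bundles $\V_i$. Let $T$ act so that the arrows define equivariant maps $\V_i\otimes\ve_a\to\V_j$ and $v_\alpha$ has weight $u$. The fixed points are the graded framed representations.

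Let $Z$ be the variety of chains of surjections of framed representations
\[
V=V^{(n)}\to V^{(n-1)}\to\dots\to V^{(0)}=0,
\]
in which the kernel $L_m$ of $V^{(m)}\to V^{(m-1)}$ is a line at the vertex $i_m$ killed by all arrows. It maps to $\mathcal N$. Put $z_m=c_1^T(L_m)$ and
\[
\gamma_g=F_g(z)\prod_m\ \prod_{(i_m,u)\in B}(z_m-u).
\]
By symmetry, $\gamma_g$ is the pullback of a class on $\mathcal N$, which we denote by the same letter.

\begin{prop}\label{integral}
The variety $Z$ is smooth and projective, and $\langle g,p\rangle=\pm\int_Zp\,\gamma_g$. In particular, the graded components of $L(\psi)$ are finite dimensional.
\end{prop}
\begin{proof}
Given $V^{(m-1)}$, a choice of $V^{(m)}$ is the same as a one-dimensional quotient $L_m$ of the kernel $\mathcal K$ of the surjection
\[
\bigoplus_{\alpha=(i_m,u)\in A}\C v_\alpha\ \oplus\bigoplus_{a:j\to i_m}V^{(m-1)}_j\otimes\ve_a\ \longrightarrow\ V^{(m-1)}_{i_m}.
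\]
So $Z$ is a tower of projective bundles. The pushforward of a polynomial $q(z_m)$ along the $m$-th step is $\oint q(z_m)/\prod(z_m-\kappa)$, where $\kappa$ runs over the Chern roots of $\mathcal K$. We have
\[
\prod(z_m-\kappa)=\pm\prod_{(i_m,u)\in A}(z_m-u)\prod_{b<m}\zeta(z_m,z_b).
\]
Now compare with Lemma \ref{shap}. The last claim holds because $H^*_T(Z)$ specialized at $\xi$ is finite dimensional.
\end{proof}

\subsection{Sufficiency}

Assume (i) and (ii). Choose $\rho$ as in (ii), and lift each $\rho_\beta$ to a linear combination of paths in $\overline Q$ applied to the $v_\alpha$. By (i), the poles $\alpha$ can be matched with distinct zeros $\alpha-m_\alpha\hbar$, $m_\alpha>0$. Put
\[
\tilde\rho_\beta=\begin{cases}\rho_\beta+\omega^{m_\alpha}v_\alpha&\text{if $\beta$ is matched with $\alpha$,}\\ \rho_\beta&\text{if $\beta$ is not matched.}\end{cases}
\]
Let $M$ be the graded $\Pi[\omega]$-module with generators $v_\alpha$ and relations $\tilde\rho_\beta$. Since $A$ and $B$ are disjoint, all the paths involved have positive length. So $M/\omega M=M_\rho$ and $M/\overline QM$ are both finite dimensional.

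\begin{lemma}\label{bound}
The dimensions of the nilpotent quotients of $M$ are bounded.
\end{lemma}
\begin{proof}
It suffices to consider the graded quotients $N=M/\mathfrak m^rM$, where $\mathfrak m$ is the ideal generated by the arrows. By Nakayama's lemma, $N$ is generated over $\Pi$ by homogeneous lifts of a basis of $M/\overline QM$. By \eqref{pos}, $\theta$ is therefore bounded below on the sites of $N$, independently of $r$.

Also, $N$ is spanned by the vectors $\omega^sm$, where $m$ runs over homogeneous lifts of a basis of $M/\omega M$. Since $\omega$ lowers $\theta$ by $\theta(\hbar)$, these vectors vanish once $s$ exceeds a bound independent of $r$.
\end{proof}

\begin{prop}
If $n$ exceeds the bound of Lemma \ref{bound}, then $\langle g,p\rangle=0$ for all $g,p$. Hence $L(\psi)$ is finite dimensional.
\end{prop}
\begin{proof}
Let $\widetilde{\mathcal N}$ be the total space of the bundle $\mathcal E=\bigoplus_{\beta=(i,u)\in B}\V_i^*\otimes u$ on $\mathcal N$. Its points are framed representations together with covectors $j_\beta\in V_i^*$. It carries the $T$-invariant function
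\[
\widetilde W=\tr_VW+\sum_{\beta\in B}j_\beta(\tilde\rho_\beta).
\]
We regard $\gamma_g$ as a class on $\widetilde{\mathcal N}$, and map $Z$ to the zero section.

\emph{Step 1: $\gamma_g$ vanishes on the open set $\widetilde W\ne0$.} Let $\pi:\mathrm{Fl}\to\widetilde{\mathcal N}$ be the bundle of complete $I$-graded flags in $\V=\bigoplus\V_i$ whose successive quotients have the colors of $y_1,\dots,y_n$. Let the $y_r$ be the Chern classes of these quotients. Let $\mathcal F$ be the quotient of $\bigoplus_{a:i\to j}\Hom(\V_i\otimes\ve_a,\V_j)$ by the subbundle of maps that preserve the flag. Its Chern roots are the $y_s-y_r-\ve_a$ with $r<s$. The pushforward formula for flag bundles gives
\[
\gamma_g=\pm\pi_*\big(g(y)\eu(\mathcal F\oplus\mathcal E)\big),
\]
where $\eu$ is the Euler class.

The arrows and the $j_\beta$ define an equivariant section of $\mathcal F\oplus\mathcal E$. At a zero of this section all $j_\beta$ vanish and all arrows are triangular. Then the commutators $[a,a^*]$ are strictly triangular, so $\widetilde W=0$. Thus the section has no zeros over $\widetilde W\neq0$, which proves the claim.

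\emph{Step 2.} Let $U=\{d\widetilde W\ne0\}$, and let $\iota:H\to U$ be the smooth hypersurface $\widetilde W=0$. By Step 1 and the Gysin sequence, $\gamma_g|_U=\iota_*\gamma'$ for some class $\gamma'$. The normal bundle of $H$ is equivariantly trivialized by $d\widetilde W$. Hence $\gamma_g|_H=\iota^*\iota_*\gamma'=0$.

\emph{Step 3.} At a point coming from $Z$, the representation $V$ is nilpotent and all $j_\beta$ vanish, so $\widetilde W=0$. If $d\widetilde W$ vanished there too, then $V$ would satisfy the relations of $\Pi[\omega]$ and the relations $\tilde\rho_\beta=0$. It would be an $n$-dimensional nilpotent quotient of $M$, which is impossible. So $Z$ maps into $H$, and $\int_Zp\,\gamma_g=0$.
\end{proof}

\subsection{Necessity}

Let $\vartheta=\theta$ or $\vartheta=-\theta$. Call an arrow of $\widetilde Q$ \emph{positive} if $\vartheta(\ve_a)>0$, and \emph{negative} otherwise. Let $h$ be a finitely supported function from the set of sites to $\Z_{\ge0}$. Let $\mathcal Q_h$ be the variety of graded framed representations with $\dim V_x=h(x)$ on which all negative arrows vanish. Constructing the $V_x$ in order of increasing $\vartheta$ shows that $\mathcal Q_h$ is a tower of Grassmann bundles. On it consider the bundle
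\[
\mathcal R_h=\bigoplus_{\substack{a:x\to x'\\ a\text{ negative}}}\Hom(\V_{x'},\V_x)\ \oplus\ \bigoplus_{\beta\in B}\V_\beta .
\]

\begin{lemma}\label{extremal}
If $\int_{\mathcal Q_h}\eu(\mathcal R_h)\ne0$, then $\psi\prod_x\varphi_x^{h(x)}$ is a weight of $L(\psi)$, occurring in total degree $n=\sum_xh(x)$.
\end{lemma}
\begin{proof}
List the sites of $h$ with multiplicity as $(i_1,u_1),\dots,(i_n,u_n)$, so that $\vartheta$ is nondecreasing and equal sites are adjacent. Put $\mathbf u=(u_1,\dots,u_n)$. We compute $\int_Zp\,\gamma_g$ by localization.

On a fixed component, each $z_m$ is a constant plus a nilpotent class. So the contribution of the component depends only on a finite jet of $p$ at one point of $\C^n$. Choose $p$ vanishing to high order at all these points except $\mathbf u$; its jet at $\mathbf u$ is still arbitrary. The operators $\psi_i(z)$ act on $e[p]v$ through multiplication of $p$. So $e[p]v\in L(\psi)$ is a generalized eigenvector of the required weight, and it remains to make $\langle g,p\rangle$ nonzero.

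Let $Z_h$ be the fixed locus corresponding to $\mathbf u$. In a chain belonging to $Z$, the arrows map earlier lines into later ones. Hence negative arrows vanish on $Z_h$, and $Z_h$ is the bundle of complete flags in the $\V_x$ over $\mathcal Q_h$. The Euler class of its normal bundle is a product of linear forms in the $z_m$, and of inverses of such forms, none of which vanishes at $\mathbf u$.

Give $y_1,\dots,y_n$ the colors $i_n,\dots,i_1$. Near $y=(u_n,\dots,u_1)$ we have
\[
\prod_{r<s}\zeta(y_s,y_r)=\lambda E/\Delta .
\]
Here $\lambda$ is invertible, and $\Delta$ is the product of the Vandermonde determinants of the variables at each site. The polynomial $E$ is the product of those factors $y_s-y_r-\ve_a$ that vanish at this point. Since $\vartheta$ is nonincreasing along the $y$'s, these are exactly the factors given by negative arrows between sites. So $E$ is symmetric in the variables at each site, and up to sign it is the Euler class of the first summand of $\mathcal R_h$.

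Choose $g$ agreeing with $\Delta/\lambda$ to high order at this point, and vanishing to high order at its other color-preserving permutations. Then $F_g$ agrees with $E\prod_xh(x)!$ to high order at $\mathbf u$. (To see this, multiply both by the Vandermonde determinants of the colors, which clears all denominators.) The remaining factor of $\gamma_g$ is the Euler class of $\bigoplus_\beta\V_\beta$ times a function invertible at $\mathbf u$.

Finally choose the jet of $p$ to cancel the invertible factors, and multiply it by a polynomial whose pushforward along $Z_h\to\mathcal Q_h$ is $1$. Then $\langle g,p\rangle$ is a nonzero multiple of $\int_{\mathcal Q_h}\eu(\mathcal R_h)$.
\end{proof}

\begin{prop}\label{neci}
Suppose that {\rm(i)} fails. Then there are a site $x$ and positive integers $h_0,h_1,\dots$ such that $\psi\prod_{m=0}^N\varphi_{x-m\hbar}^{h_m}$ is a weight of $L(\psi)$ for every $N$. In particular $L(\psi)$ is infinite dimensional.
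\end{prop}
\begin{proof}
Let $a(x)$ and $b(x)$ be the multiplicities of $x$ in $A$ and $B$. Put $S(x)=\sum_{m\ge0}(a-b)(x-m\hbar)$. By assumption $S$ is positive somewhere. On the line of sites through such a point, take the point $x$ which maximizes $S$ and is furthest in the direction $-\hbar$. Then $h_m=S(x)-S(x-(m+1)\hbar)$ is positive for all $m\geq0$.

Take $\vartheta=-\theta$, so that the positive arrows are the loops $\omega$. Put $h(x-m\hbar)=h_m$ for $0\le m\le N$, and $h=0$ elsewhere. By \eqref{pos} no arrow of $\overline Q$ joins two of these sites, so $\mathcal R_h=\bigoplus_\beta\V_\beta$.

Write $b_m=b(x-m\hbar)$ and $h_{-1}=0$. The $m$-th step of the tower $\mathcal Q_h$ is the Grassmannian of $h_m$-dimensional quotients of a space of dimension $h_{m-1}+a(x-m\hbar)=h_m+b_m$. On this Grassmannian $\int c_{h_m}(\V)^{b_m}=1$. So $\int\eu(\mathcal R_h)=1$, and Lemma \ref{extremal} applies.
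\end{proof}

\begin{prop}
If $M_\rho$ is infinite dimensional for generic $\rho$, then $L(\psi)$ is infinite dimensional.
\end{prop}
\begin{proof}
Take $\vartheta=\theta$, so that the negative arrows are the loops $\omega$. Fix a real number $\tau$ larger than $\theta(\alpha)$ for all $\alpha\in A$, and put $\tau'=\tau-\theta(\hbar)$. Divide $M_\rho$ by its components with $\theta>\tau$. Then divide the result by its largest submodule supported in $\theta\le\tau'$. Call this finite dimensional quotient $V_\rho$. It has two properties:
\begin{itemize}
\item[(a)] it agrees with $M_\rho$ at the sites with $\tau'<\theta\le\tau$;
\item[(b)] it has no nonzero submodule supported in $\theta\le\tau'$.
\end{itemize}
Its graded dimension takes a constant value $h$ on a dense open set $U\subset\mathfrak h$.

For $\rho\in U$, the module $V_\rho$ is the only graded quotient of $M_\rho$ of dimension $h$. Indeed, any such quotient vanishes for $\theta>\tau$, and by (a) its kernel vanishes for $\tau'<\theta\le\tau$. So it surjects onto $V_\rho$, and the dimensions are equal.

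Lift $\mathfrak h$ linearly to the free module over the path algebra of $\overline Q$. The preprojective relation $\sum[a,a^*]$ and the vectors $\rho_\beta$ then define a section $s$ of $\mathcal R_h$ on $\mathcal Q_h\times U$. By the previous paragraph, its zero locus maps bijectively onto $U$.

We claim that $s$ is transversal to the zero section. The derivatives along $U$ span $\bigoplus_\beta(V_\rho)_\beta$ and do not change the preprojective relation. Under the trace pairing, the cokernel of the differential of that relation is dual to the space of endomorphisms of $V_\rho$ which shift the sites by $-\hbar$. The image of such an endomorphism is a submodule supported in $\theta\le\tau'$, so it is zero by (b). This proves the claim.

By generic smoothness, for some $\rho\in U$ the section $s(\cdot,\rho)$ on $\mathcal Q_h$ has a single zero, and this zero is transversal. So $\int\eu(\mathcal R_h)=1$. By Lemma \ref{extremal}, $L(\psi)$ is nonzero in total degree $\dim V_\rho$.

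By \eqref{pos}, every path from a generator to a site with $\theta>\tau$ passes through the window $\tau'<\theta\le\tau$. Since $M_\rho$ is infinite dimensional, it is nonzero in this window, and by (a) so is $V_\rho$. Thus $V_\rho$ contains a nonzero path from a generator to the window. This path visits distinct sites, and its length tends to infinity with $\tau$. So $\dim V_\rho$ is unbounded.
\end{proof}

If some $M_\rho$ is finite dimensional, then it vanishes in such a window for large $\tau$. This is an open condition on $\rho$, and it implies finite dimensionality. So the two forms of (ii) are equivalent, and Theorem \ref{main} is proved.

\section{The deformed double current algebra for cyclic $\Gamma$}

\subsection{Lowest weight modules}

From now on $Q$ is the quiver with one vertex and one loop, and the three loops of $\widetilde Q$ have weights $\ve_1,\ve_2,\ve_3$. The algebra $Y$ is taken with shift $\ell$. It is symmetric in the $\ve_i$, since
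\[
\varphi(u)=\prod_{i=1}^3\frac{u+\ve_i}{u-\ve_i}.
\]
Two of the $\ve_i$ have the same sign under a generic $\theta$, so \eqref{pos} holds after renumbering. If $k/t\notin\mathbb Q$, then any $\ve_i$ can play the role of $-\hbar$.

Let $T_i$ be the shift $w_i\mapsto w_i+t$. For a monic polynomial $P$ of degree $\ell$, consider the difference operators
\[
e(g)=\sum_{i=1}^n\prod_{j\ne i}\Big(1+\frac k{w_i-w_j}\Big)T_i^{-1}g(w_i),\qquad
f(g)=\sum_{i=1}^ng(w_i)P(w_i)\prod_{j\ne i}\Big(1-\frac k{w_i-w_j}\Big)T_i .
\]

\begin{thm}[Kodera--Nakajima {\cite[Theorems 1.1 and 1.5]{KN}}]
There is a polynomial $P$ depending only on $t$ and $c$ such that $\B_n$ embeds into difference operators, with
\[
\sum_ix_i^\ell\,\be\mapsto e(1),\qquad \sum_i(y_i/\ell)^\ell\,\be\mapsto f(1).
\]
Symmetric polynomials in the commuting elements $x_iy_i/\ell-k\sum_{j<i}s_{ij}$, applied to $\be$, go to the same polynomials in the $w_i$. The roots of $P$ are affine functions of $c$, and up to a translation every monic $P$ of degree $\ell$ occurs.
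\end{thm}

The parameters of \cite{KN} are $\hbar=-t$ and $\mathbf t=-k$. Put
\begin{equation}\label{psi}
\eta(u)=\frac{(u-\ve_2)(u-\ve_3)}{u(u+\ve_1)},\qquad \psi(z)=P(z)\prod_{i=1}^n\eta(z-w_i).
\end{equation}

\begin{prop}\label{YD}
These formulas, with $f$ multiplied by $\ve_2\ve_3/\ve_1$, define a surjection $Y\to\D$. The module $L(\psi)$ descends to $\D$ if and only if $\psi$ and $P$ have the same coefficient of $z^{\ell-1}$.
\end{prop}
\begin{proof}
Symmetrization in the degenerate affine Hecke algebra gives
\[
\sum_i(x_iy_i/\ell)^r\be=\sum_iw_i^r\prod_{j\ne i}\Big(1+\frac k{w_i-w_j}\Big).
\]
Up to the factor $k$, these are the coefficients of $\prod_i(1+\frac k{z-w_i})$. Taking the logarithm shows that the power sums $p_r=\sum_iw_i^r$ define elements of $\D$, with $p_0=K$. Since $[p_2,e(g)]=e((2tw+t^2)g)$, all $e(g)$ lie in $\D$, and similarly all $f(g)$ do.

The relations of $\psi$ with $e$ and $f$ follow from $\eta(u-\ve_1)/\eta(u)=\varphi(u)$. In $[f(g),e(g')]$ the terms with $T_iT_j^{-1}$, $i\ne j$, cancel. The remaining terms are $\ve_1/(\ve_2\ve_3)$ times the residues of $gg'\psi$ at $z=w_i$ and $z=w_i-t$. So we obtain a homomorphism $Y\to\D$.

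The series $\log(\psi/P)$ starts with $z^{-2}$. Its coefficient of $z^{-r-2}$ is $(r+1)\ve_2\ve_3p_r$ plus a linear combination of the $p_s$ with $s<r$. So the image contains all $p_r$. Up to scalars, the symbols of $p_r$, $e(w^r)$, $f(w^r)$ are $(xy)^r$, $x^\ell(xy)^r$, $y^\ell(xy)^r$. These generate the Lie algebra $\po^\Gamma$, so the map is surjective. We also see that the characters of $\C[p_0,p_1,\dots]$ correspond exactly to the series $\psi$ in the statement.

It remains to show that each character is the lowest weight of a $\D$-module. Grade $\D$ by $\deg x=1$, $\deg y=-1$. Choose homogeneous lifts of the monomials in $\po^\Gamma$, using the $p_r$ in degree zero. Order them with positive degrees first and negative degrees last. The ordered monomials in these generators form a basis of $\D$. Let $J$ be the span of those which contain a generator of negative degree.

We claim that $ab\in J$ whenever $b$ has negative degree, and we use induction on the sum of the filtration degrees. Every ordered monomial of negative degree ends with a negative generator. So we may assume that $b$ is a generator and $a$ is an ordered monomial. Moving $b$ to its place gives an element of $J$ plus terms $a_1[b',b]a_2$. In these terms $[b',b]a_2$ has negative degree and the total filtration degree is smaller. This proves the claim.

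Thus $J=\D\D_{<0}$, and $\D/J$ is a free right $\C[p_0,p_1,\dots]$-module on the positive ordered monomials. Specializing the $p_r$ gives the required module.
\end{proof}

The symmetry and the loss of a parameter found in \cite{EKR} now take the following form.

\begin{cor}\label{indep}
Up to isomorphism, $\D$ does not depend on $c$ and is symmetric in $\ve_1,\ve_2,\ve_3$.
\end{cor}
\begin{proof}
The domain $\B_n$ acts faithfully on the spherical part of the polynomial representation. This module has finite length \cite{GGOR}, and its composition factors are of the form $L(\psi)$. The product of their annihilators is zero, so one of them is faithful.

Hence $\D$ is the image of $Y$ in $\prod\End L(\psi)$, where the product is over all $\psi$ with a fixed coefficient of $z^{\ell-1}$. Translations of $z$ are automorphisms of $Y$, and they change this coefficient arbitrarily.
\end{proof}

\subsection{The classification}

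If $k/t\in\mathbb Q$, then exactly two of the $\ve_i$ have a positive ratio. In this subsection we renumber them to be $\ve_1,\ve_2$. For a sub-multiset $A'$ of the poles of $\psi$, let $N(A')$ be the multiset of zeros that lie in $A'+\Z_{\ge0}\ve_1+\Z_{\ge0}\ve_2$.

\begin{thm}\label{class}
The finite dimensional irreducible representations of $\D$ are the modules $L(\psi)$, where $\psi$ is a monic rational function of degree $\ell$ with the same coefficient of $z^{\ell-1}$ as $P$, such that
\begin{itemize}
\item[{\rm(1)}] $\psi$ is $\ve_i$-dominant for $i=1,2,3$;
\item[{\rm(2)}] if $k/t\in\mathbb Q$, then $|N(A')|>|A'|$ for every nonempty sub-multiset $A'$ of the poles.
\end{itemize}
They are pairwise non-isomorphic.
\end{thm}
\begin{proof}
By Lemma \ref{lowest} and Proposition \ref{YD}, we only have to make Theorem \ref{main} explicit. Take $\ve_3=-\hbar$. Then (i) is $\ve_3$-dominance.

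We have $\Pi=\C[x_1,x_2]$, where $x_i$ has weight $\ve_i$. The element $\rho$ is a matrix with rows indexed by the poles and columns indexed by the zeros. Its entry $(\alpha,\beta)$ has weight $\beta-\alpha$, and in particular has no constant term. The support of $M_\rho$ is a closed $T$-stable subset of $\C^2$. Condition (ii) says that a generic $\rho$ is surjective at every point other than the origin.

At the point $(1,0)$, the entries with $\beta-\alpha\in\Z_{>0}\ve_1$ are arbitrary and the others vanish. A generic matrix of this shape is surjective if and only if the poles can be matched with such zeros, that is, if and only if $\psi$ is $\ve_1$-dominant. Likewise, surjectivity at $(0,1)$ is equivalent to $\ve_2$-dominance. If $k/t\notin\mathbb Q$, the closure of every nonzero $T$-orbit contains one of these two points, and we are done.

Let $k/t\in\mathbb Q$. It remains to consider the points $q=(1,q_2)$ with $q_2\neq0$. Suppose that (2) holds. Let $\lambda$ be a row vector with support exactly $A'$. The equation $\lambda\rho(q)=0$ imposes $|N(A')|$ independent linear conditions on $\rho$. The pairs $(q,\C\lambda)$ form a family of dimension $|A'|<|N(A')|$. So for generic $\rho$ the equation has no solutions, and $\rho$ is surjective at all these points.

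Suppose instead that $|N(A')|\le|A'|$ for some nonempty $A'$. Then $M_\rho$ has a quotient with $|A'|$ generators and at most $|A'|$ relations, whose coefficients vanish at the origin. The support of this quotient is either the whole plane or the zero set of one determinant vanishing at the origin. So $M_\rho$ is infinite dimensional.
\end{proof}

\subsection{Irrational coupling}

From now on $k/t\notin\mathbb Q$, and the $\ve_i$ have their original numbering. We regard $\Lambda$ as a subgroup of $\C$ as in Section \ref{sechoney}, so that honeycombs can be drawn on any coset of $\Lambda$. Write $P=\prod_j(z-a_j)$. For a vector $\mu\in\C^\ell$ with mean $\bar\mu$, put $|\mu|^2=\sum_j(\mu_j-\bar\mu)^2$.

\begin{thm}\label{honey}
The finite dimensional irreducible representations of $\D$ are in bijection with the collections of nonzero honeycombs of total rank $\ell$, drawn on distinct cosets of $\Lambda$ and taken up to a common translation of $\C$.

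A representation given by a single honeycomb has a well defined boundary $(\mu_1,\mu_2,\mu_3)$, which is a triple of dominant weights of $SL_\ell$. The number of representations with this boundary is
\[
\dim\,(V_{\mu_1}\otimes V_{\mu_2}\otimes V_{\mu_3})^{SL_\ell}.
\]
The element $K$ acts on each of them by the number $\nu$ determined by
\begin{equation}\label{nu}
2\ve_2\ve_3\,\nu=|a|^2+\ve_2\ve_3|\mu_1|^2+\ve_3\ve_1|\mu_2|^2+\ve_1\ve_2|\mu_3|^2 .
\end{equation}
\end{thm}
\begin{proof}
Put $d(u)=\ord_u\psi$ and $m_i(u)=\sum_{r\ge0}d(u+r\ve_i)$. Condition (1) of Theorem \ref{class} says that all $m_i(u)$ are nonnegative. This means that on each coset of $\Lambda$ they form a honeycomb. The total rank is $\deg\psi=\ell$. Exactly one translate of $\psi$ has the prescribed coefficient of $z^{\ell-1}$. This proves the first claim.

So representations of the second kind correspond to honeycombs of rank $\ell$ on $\Lambda$, modulo translations by $\Lambda$. Translation by $(X_1,X_2,X_3)$ adds $X_i$ to all entries of $\mu_i$. A triple of weights of $SL_\ell$ with nonzero invariants lifts to a triple of weights of $GL_\ell$ with total sum zero, and these lifts form one free $\Lambda$-orbit. The count now follows from Theorem \ref{KT}.

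The coefficient of $z^{-2}$ in $\log(\psi/P)$ is $\ve_2\ve_3K$. Therefore
\[
\sum_ud(u)(u-\bar a)^2=|a|^2-2\ve_2\ve_3\nu .
\]
On $\Lambda\otimes\mathbb R$ we have the identity of quadratic forms
\[
u^2=-\ve_2\ve_3X_1^2-\ve_3\ve_1X_2^2-\ve_1\ve_2X_3^2,
\]
which it suffices to check at $u=\ve_1,\ve_2,\ve_3$. Apply it to $u-\bar a$, where $\bar a$ is the center of mass of $d$, and use \eqref{legs}. This gives \eqref{nu}.
\end{proof}

The symmetry of Corollary \ref{indep} does not change $\psi$; it only relabels the three directions. So an even permutation of the $\ve_i$ permutes the $\mu_i$, and an odd permutation also replaces them by their duals.

\begin{cor}
In type $B$, that is, for $\ell=2$, the finite dimensional irreducible representations of dimension greater than one are indexed by the triples of positive integers $L,M,N$. Their lowest weights are the translates of
\[
\frac{(z-L\ve_1)(z-M\ve_2)(z-N\ve_3)}{z}.
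\]
\end{cor}
\begin{proof}
The module $L(\psi)$ is one-dimensional exactly when $\psi$ is a polynomial. This is the case for two honeycombs of rank one. The space of $SL_2$-invariants is nonzero only for the triples $(M+N,N+L,L+M)$ with integers $L,M,N\ge0$, and then it is one-dimensional. The displayed function defines a honeycomb with this boundary. It is a polynomial exactly when $LMN=0$.
\end{proof}

These are the lowest weights of the modules spanned by the plane partitions in an $L\times M\times N$ box; compare \cite{FJMM,GLY}.

\subsection{Reduction to finite rank}

For a Young diagram $\lambda$, with boxes $(r,s)$ where $r,s\ge1$, and for $a\in\C$, put
\[
\psi_{\lambda,a}(z)=(z-a)\prod_{(r,s)\in\lambda}\eta(z-a+r\ve_2+s\ve_3).
\]
Draw $\lambda$ in the quadrant $a-\mathbb R_{\ge0}\ve_2-\mathbb R_{\ge0}\ve_3$. The complement of $\lambda$ in the quadrant is bounded by an infinite staircase. After cancellation, $\psi_{\lambda,a}$ has zeros and poles alternately at the corners of this staircase.

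\begin{lemma}\label{stairs}
A monic rational function of degree $\ell$ which is $\ve_2$-dominant and $\ve_3$-dominant has the form $\prod_{j=1}^\ell\psi_{\lambda^j,a_j}$.
\end{lemma}
\begin{proof}
Define $m_2,m_3\geq0$ as in the proof of Theorem \ref{honey}. Orient the segments of the first kind along $\ve_2$ and those of the second kind along $-\ve_3$. The identity
\[
m_2(u)-m_2(u+\ve_2)=m_3(u)-m_3(u+\ve_3)
\]
says that we obtain a flow. It has no cycles, so it is a sum of $\ell$ staircases. Each of them comes from infinity along a line of direction $\ve_2$ and leaves along a line of direction $\ve_3$. Let $a_j$ be the intersection point of these two lines. The order of the function at $u$ is the number of turns at $u$ from $\ve_2$ to $-\ve_3$, minus the number of opposite turns. This gives the factorization.
\end{proof}

The next lemma is in substance the computation in \cite{DG} of the lowest invariant of a standard module. We include a proof in our notation.

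\begin{lemma}\label{verma}
Let $P=\prod_j(z-a_j)$ and $\sum_j|\lambda^j|=n$. Then $L(\prod_j\psi_{\lambda^j,a_j})$ is a $\B_n$-module.
\end{lemma}
\begin{proof}
First let $c$ be very general. Then the $a_j$ lie in distinct cosets of $\Lambda$, and the standard modules of $H_{t,k,c}(n,\Gamma)$ are irreducible \cite{GGOR}. Their spherical parts are nonzero. They are pairwise non-isomorphic modules $L(\psi)$, one for each $\ell$-multipartition of $n$.

Every weight of such a module has the form \eqref{psi} for some point $(w_1,\dots,w_n)$. The functions $\eta(z-w)$, $w\in\C$, are multiplicatively independent. So multiplying a weight by $\varphi(z-u)$ replaces $u$ by $u+\ve_1$ in the divisor $\sum_i[w_i]$.

Suppose that $\psi$ is not $\ve_2$-dominant. Apply Proposition \ref{neci} with $-\hbar=\ve_2$. It gives weights obtained from $\psi$ by such replacements at arbitrarily many points that are distinct modulo $\Z\ve_1$. Each of these points must be one of the $n$ numbers $w_i$, a contradiction. The same argument applies to $\ve_3$. By Lemma \ref{stairs}, $\psi=\prod_j\psi_{\lambda^j,a'_j}$ for some $\lambda^j$ and $a_j'$.

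The divisor of $\eta$ vanishes modulo $\Z\ve_2$ and also modulo $\Z\ve_3$. So the multisets $\{a_j\}$ and $\{a'_j\}$ agree modulo each of these groups. Since the $a_j$ lie in distinct cosets of $\Lambda$, the two multisets coincide. By independence, $\sum_j|\lambda^j|=n$. Counting now shows that every multipartition occurs.

To pass to arbitrary $c$, consider $\B_n$ as a graded algebra over $\C[c]$. Divide its degree zero part by the degree zero part of $\B_n(\B_n)_{<0}$. By the straightening argument in Proposition \ref{YD}, the result is a quotient of $\C[c][w_1,\dots,w_n]^{S_n}$. Its closed points are the lowest weights of $\B_n$-modules. So these form a Zariski closed set, and the lemma follows.
\end{proof}

\begin{thm}\label{finrank}
Let $k/t\notin\mathbb Q$, and let $V$ be a finite dimensional irreducible representation of $\D$. Then there are $n\ge0$ and $c'$ such that $V$ factors through the surjection
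\[
\D\cong\D^{\rm ext}_{t,k,c'}(\Gamma)\longrightarrow\be H_{t,k,c'}(n,\Gamma)\be ,
\]
where the isomorphism is that of Corollary \ref{indep}. The same holds after any permutation of $\ve_1,\ve_2,\ve_3$.
\end{thm}
\begin{proof}
By Theorem \ref{class} and Lemma \ref{stairs}, the lowest weight of $V$ has the form $\prod_j\psi_{\lambda^j,a_j}$. Choose $c'$ whose polynomial is a translate of $\prod_j(z-a_j)$, and apply Lemma \ref{verma}. The hypotheses are symmetric in the $\ve_i$, which gives the last claim.
\end{proof}

For example, the type $B$ module with indices $L,M,N$ comes in this way from three spherical Cherednik algebras, of ranks $MN$, $NL$ and $LM$.

\begin{rem}\label{conj}
The group $SL_\ell$ corresponds to $\Z/\ell$ under the McKay correspondence, and both the count in Theorem \ref{honey} and formula \eqref{nu} make sense for any simply laced group. We expect that they hold for every finite $\Gamma\subset SL_2(\C)$, with $SL_\ell$ replaced by the simply connected group of the corresponding type. We do not prove this. Our method relies on lowest weight vectors, and these are not available when $\Gamma$ is not cyclic.
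\end{rem}

\end{document}
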